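\documentclass[runningheads]{llncs}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage{tikz}

\let\doendproof\endproof
\renewcommand\endproof{~\hfill$\qed$\doendproof}

\title{A Single Sweep for Drawing Trees on \\ Fixed Points with L-shaped Edges}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{A Single Sweep for Drawing Trees with L-shaped Edges}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Suppose that an $n$-node tree must be drawn without crossings, with one
horizontal and one vertical segment per edge, and with its nodes chosen from a
given set of points whose $x$-coordinates and $y$-coordinates are all distinct.
Biedl, Chan, Derka, Jain and Lubiw proved that $2n^{1.55}$ points are enough
for maximum degree 4, $O(n^{1.22})$ for maximum degree 3, and $O(n^{1.142})$
for perfect binary trees.

We give a short proof of all three bounds, based on one sweep that serves many
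unfinished subtrees at once. The proof also gives stronger bounds:
$2n^{\log_3 5}\le 2n^{1.465}$ points for maximum degree 4, and $O(n\log n)$
points for maximum degree 3.
\end{abstract}

\section{Introduction}

In a point-set embedding problem we are given a planar graph and a set of
points, and we look for a planar drawing that puts the vertices on distinct
points of the set. In a \emph{planar L-shaped drawing}, each edge must in
addition consist of one horizontal and one vertical segment, so no vertex can
have degree more than 4. All point sets in this paper are in \emph{general
orthogonal position}: no horizontal or vertical line contains two of the
points. How many points guarantee that an $n$-node tree can be drawn, however
the points are arranged?

Di Giacomo et al.~\cite{DiGiacomo} gave a quadratic bound, which Aichholzer et
al.~\cite{Aichholzer} lowered to $O(n^{\log_2 3})$. The best bounds we know of
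are those of Biedl et al.~\cite[Theorems 3--5]{Biedl}, listed in
Table~\ref{table:results}. Their proofs use five recursive drawing methods, the
last of which has four cases. The method is chosen by comparing subtree sizes
with tuned thresholds, and the resulting recurrences are checked numerically in
each range.

\subsection{Our Results}

We prove the bounds in the last column of Table~\ref{table:results}. Each one
implies the earlier bound in its row, including the explicit constant for
degree 4.

\begin{table}[ht]
\centering
\caption{Number of points that guarantee a planar L-shaped drawing of an
$n$-node tree. The earlier bounds are from~\cite{Biedl}, where the third is
derived from the method of~\cite{Aichholzer}.}
\label{table:results}
\renewcommand{\arraystretch}{1.2}
\setlength{\tabcolsep}{6pt}
\begin{tabular}{|l|c|c|}
\hline
 & previous & new\\
\hline\hline
deg 3 perfect & $O(n^{1.142})$ & $O(n\log n)$\\
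deg 3 general & $O(n^{1.22})$  & $O(n\log n)$\\
deg 4 perfect & $O(n^{\log_3 5})$ & $2n^{\log_3 5}$\\
deg 4 general & $2n^{1.55}$    & $2n^{\log_3 5}$\\
\hline
\end{tabular}
\end{table}

The basic step of Aichholzer et al.\ follows a ray until one of its sides has
enough points for the smaller subtrees of a node, and gives up the points on
the other side. This doubles the cost of those subtrees. We accept the same
factor of 2, but we pay it only for \emph{starting} a subtree. The parts left
undrawn receive parallel rays of their own, and a single sweep serves all the
rays together (Section~\ref{sec:sweep}). After that we need one drawing method
for degree 3 (Section~\ref{sec:degree-3}) and one for degree 4
(Section~\ref{sec:degree-4}), each applied regardless of the subtree sizes. The
analysis is a halving argument in the first case and one convexity inequality
in the second. No outside results are needed.

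\subsection{Further Background}

Several of our ingredients are borrowed. The $f$-configuration and the step of
waiting for one side of a ray to fill up come from~\cite{Aichholzer}; we use
the terminology of~\cite{Biedl}. Trees were drawn on monotone chains
in~\cite{DiGiacomo}. Biedl et al.~\cite{Biedl} use such chains for binary
trees, and for paths they use the Erd\H{o}s--Szekeres-type alternative that a
layer of minimal points is either long enough to draw on or cheap to remove.
They also follow the path of largest subtrees in a ternary tree and, after
Scheucher~\cite{Scheucher}, check recurrences at extreme points. What we add is
the common sweep and the two ways of postponing subtrees that exploit it.

M\"utze and Scheucher~\cite{Muetze} found trees of maximum degree 4 for which
$n$ points are not enough, and their paper surveys related results. The
separate result of~\cite{Biedl} on ordered top-view caterpillars has been
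improved to a linear bound~\cite{Rollercoasters}. We consider only unordered
trees.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Sweeping with Many Rays}
\label{sec:sweep}

Root the tree at a leaf. Then every node has at most three children (the tree
is \emph{ternary}), and at most two if the maximum degree is 3 (the tree is
\emph{binary}). Let $T_v$ be the subtree rooted at $v$, and let $n_v$ be its
size. Call the subtrees at the children of $v$, padded with empty trees,
$A_v$, $B_v$ and $C_v$, so that their sizes satisfy $a_v\le b_v\le c_v$. In a
binary tree $A_v$ is empty.

All rectangles are open and axis-parallel. A \emph{ray for $v$} is a horizontal
or vertical ray from the parent of $v$ that is reserved for the edge into $v$.
Placing $v$ determines this edge: it follows the ray until it is level with
$v$, and then turns. The root gets a dummy parent, in general orthogonal
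position with the given points, which is deleted at the end.

An \emph{$f$-configuration} for a rooted tree $T$ is a rectangle $Q$ together
with a ray for the root that begins outside $Q$ and passes through $Q$. Let
$f(T)$ be the least number such that, in every $f$-configuration with at least
$f(T)$ points in $Q$, there is a planar L-shaped drawing of $T$ and the edge
into its root with $T$ inside $Q$. By symmetry the direction of the ray does
not matter. We set $f(\emptyset)=0$. Any $f(T)$ points admit a drawing of $T$,
so our goal is to bound $f(T)$.

\smallskip\noindent{\bf Starting a node.}
Let $R$ be a rectangle whose left side lies on a downward ray for $v$. To
\emph{start $v$ in $R$} means to do the following.
\begin{itemize}
\item Draw, without crossings, the edge into $v$ and a connected part of $T_v$
that contains $v$, with this part inside $R$.
\item Give a \emph{downward} ray to every undrawn child of a node of this part.
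These rays must be pairwise disjoint and meet the drawing only at their
origins. We call these children \emph{postponed}.
\end{itemize}
We say that $v$ \emph{can be started with $m$ points} if this is possible
whenever $R$ contains $m$ points. By reflection, the ray may equally well run
along the right side of $R$.

\begin{lemma}
\label{lem:sweep}
Let $T$ be a tree with root $r$ in which every node $v$ has an integer
$m_v\ge1$ and a real weight $w_v\ge0$. Suppose that every $v$ can be started
with $m_v$ points, always in such a way that
\begin{equation}
\label{eq:budget}
m_v+\sum_{u\ \mathrm{postponed}} w_u\ \le\ w_v .
\end{equation}
Then $f(T)\le 2w_r$.
\end{lemma}

\begin{proof}
Take an $f$-configuration with a downward ray and at least
$\lfloor 2w_r\rfloor$ points in $Q$. We move a horizontal line $h$ down from
the top of $Q$, and draw only above $h$. An undrawn node is \emph{pending} if
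it has a ray. At first only $r$ is pending. The rays of the pending nodes point
down, are unobstructed, and cut the part of $h$ spanning $Q$ into intervals.
Each interval is the bottom side of a rectangle, called its \emph{cell}. A cell
has height zero when its interval is created, and it grows as $h$ descends. See
Figure~\ref{fig:sweep}. Cells contain no part of the drawing, and we maintain
this invariant:
\begin{quote}
for each pending $v$, both cells next to the ray for $v$ contain fewer than
$m_v$ points.
\end{quote}

Move $h$ just past the next point, which enters exactly one cell $R$. If the
invariant now fails, then $R$ has exactly $m_v$ points for some pending $v$
whose ray runs along a side of $R$. Start this $v$ in $R$. Then \emph{retire}
$R$ and the cell $R'$ on the other side of the ray, together with their points.
The invariant still held for $R'$, so fewer than $2m_v$ points are retired. The
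intervals of $R$ and $R'$ merge, and the rays of the newly postponed nodes, if
any, subdivide the result. The new intervals get cells of height zero. All
other cells and pending rays are untouched, so the invariant holds again.

By~(\ref{eq:budget}), the quantity
\[
(\text{number of retired points})+\sum_{v\ \mathrm{pending}}2w_v
\]
never increases, so it is always at most $2w_r$. Suppose that some node is
still pending after all points have been processed. Every unretired point then
lies in a cell next to a pending ray, and the two cells next to the ray for $v$
hold at most $2m_v-2\le 2w_v-2$ points. Hence $Q$ has at most $2w_r-2$ points,
a contradiction. So at some moment no node is pending, and all of $T$ is drawn.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=1.4cm,y=0.9cm,>=stealth]
\fill[black!8] (0,1) rectangle (1,1.6);
\fill[black!18] (1,1) rectangle (2.6,2.0);
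\fill[black!18] (2.6,1) rectangle (4.6,2.6);
\fill[black!8] (4.6,1) rectangle (5.6,1.5);
\draw[dashed] (-0.2,1)--(5.8,1) node[right]{$h$};
\draw[->] (1,3.1)--(1,0.3);
\draw[->] (4.6,3.1)--(4.6,0.3);
\draw[dotted] (2.6,2.1)--(2.6,1);
\draw[very thick] (2.6,3.1)--(2.6,2.1)--(3.8,2.1)--(3.8,1.5);
\draw[->] (3.1,2.1)--(3.1,0.3);
\draw[->] (3.8,1.5)--(3.8,0.3);
\fill (3.1,2.1) circle (2pt) node[above]{$v$};
\fill (3.8,1.5) circle (2pt);
\node at (1.8,1.5) {$R'$};
\node at (4.25,2.2) {$R$};
\end{tikzpicture}
\caption{Starting $v$ retires the two darker cells. Here two nodes are
postponed, so three new cells begin at $h$.}
\label{fig:sweep}
\end{figure}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Trees of Maximum Degree 3}
\label{sec:degree-3}

In a binary tree, the cost of starting a node is linear in the size of its
smaller subtree.

\begin{lemma}
\label{lem:binary}
Every node $v$ of a binary tree can be started with $2b_v+1$ points, so that
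$v$ is the leftmost drawn node and any drawn edge from $v$ to a child leaves
$v$ to the right.
\end{lemma}

\begin{proof}
We always postpone the root of $C_v$, if there is one. The two extra properties
ensure that nothing obstructs the downward ray from $v$ or the edge into $v$,
which arrives from the left. We place $v$ and handle $B_v$ by induction on
$b_v$. If $b_v=0$, put $v$ on the only point.

Otherwise, let $D$ be the set of points that have no other point above and to
the left of them. These points form a chain that rises from left to right.
Every other point has a point of $D$ above and to the left of it.

\smallskip\noindent{\bf Long chain: $|D|>b_v$.}
Put $v$ on the first point of $D$, and put the nodes of $B_v$ on the next $b_v$
points according to an in-order traversal. Let every edge leave the parent
horizontally and enter the child vertically. Each subtree of $B_v$ occupies
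consecutive points of the chain, stays in their bounding box, and meets the
vertical line through its root only at the root. The edge into the subtree
enters the box along that line, and sibling subtrees lie in opposite quadrants
of their parent. So there are no crossings.

\smallskip\noindent{\bf Short chain: $|D|\le b_v$.}
Let $u$ be the root of $B_v$. More than $b_v\ge 2b_u+1$ points lie outside $D$.
By induction, start $u$ on $2b_u+1$ of them, and erase the edge into $u$. What
remains, rays included, has nothing to the left of $u$ or directly above $u$.
Put $v$ on a point of $D$ above and to the left of $u$, and draw the edge
$(v,u)$ right and then down.
\end{proof}

\begin{theorem}
\label{thm:binary}
Every $n$-node tree of maximum degree 3 has a planar L-shaped drawing on every
set of at least $4n\log_2 n+2n$ points.
\end{theorem}

\begin{proof}
Let $m_v=2b_v+1$ and $w_v=\sum_{u\in T_v}m_u$. The subtrees rooted at the nodes
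postponed when starting $v$ are disjoint and do not contain $v$,
so~(\ref{eq:budget}) holds. Since $n_u>2b_u$, any fixed node lies in $B_u$ for
at most $\log_2 n$ of its ancestors $u$. Thus $\sum_u b_u\le n\log_2 n$, and
Lemma~\ref{lem:sweep} gives $f(T)\le 2w_r\le 4n\log_2 n+2n$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Trees of Maximum Degree 4}
\label{sec:degree-4}

For a node $v$ of a ternary tree, let $H_v$ be the \emph{heavy path} of $B_v$.
It begins at the root of $B_v$ and goes from each node $u$ to the root of $C_u$
until it reaches a leaf. It is empty if $B_v$ is empty. We draw this path from
left to right, and postpone a subtree whenever the path steps down.

\begin{lemma}
\label{lem:ternary}
Let $v$ be a node of a ternary tree, with $f(T_u)$ finite for all proper
descendants $u$ of $v$. Then $v$ can be started with
\[
m_v=f(A_v)+1+\sum_{u\in H_v}\bigl(2f(A_u)+f(B_u)+1\bigr)
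\]
points, so that each postponed node is the root of $C_v$ or of some $B_u$ with
$u\in H_v$.
\end{lemma}

\begin{proof}
Working from left to right, we cut off one vertical slab of $R$ for $v$ and one
for each node of $H_v$. See Figure~\ref{fig:ternary}. Instructions about empty
subtrees are to be skipped.

\smallskip\noindent{\bf The slab of $v$.}
This slab holds the leftmost $f(A_v)+1$ points. Put $v$ on the lowest of them,
so that its edge arrives from the left below all the others. Use the upward ray
from $v$ to draw $A_v$ in $f$-configuration in the part of the slab above $v$.
Postpone the root of $C_v$ with the downward ray, and give the rightward ray to
the first node of $H_v$.

\smallskip\noindent{\bf The slab of $u\in H_v$.}
Let $\rho$ be the rightward ray for $u$. Widen the new slab until it has either
$f(A_u)+1$ points below $\rho$, or $f(A_u)+f(B_u)+1$ points above $\rho$. This
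takes at most $2f(A_u)+f(B_u)+1$ points. On the side that has filled up, let
$S$ be a rectangle that spans the slab, borders $\rho$, and contains exactly
the $f(A_u)+1$ points nearest to $\rho$.

Put $u$ on the rightmost point of $S$. Use its leftward ray to draw $A_u$ in
$f$-configuration in the part of $S$ left of $u$. The edge into $u$ runs along
the boundary of this part, and so avoids $A_u$. Give the rightward ray from $u$
to the next node of $H_v$. The last ray from $u$ points away from $\rho$. If it
points down, use it to postpone the root of $B_u$. If it points up, use it to
draw $B_u$ in $f$-configuration on the $f(B_u)$ points of the slab above $S$.

\smallskip
The subtrees are drawn in disjoint rectangles. In each slab, the outgoing
rightward ray and the postponed ray avoid these rectangles and the other edges.
Different postponed rays lie in different slabs. So $v$ has been started.
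\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=1cm,y=0.75cm,>=stealth]
\draw[black!40] (0,0) rectangle (9.6,4.4);
\foreach \x in {2.4,5.4,8.4} \draw[dashed,black!50] (\x,0)--(\x,4.4);
\fill[black!14] (0.1,2.55) rectangle (2.3,4.3);
\fill[black!14] (2.5,0.6) rectangle (4.58,2.26);
\fill[black!14] (5.5,1.54) rectangle (7.58,2.9);
\fill[black!14] (5.5,3.05) rectangle (8.3,4.3);
\draw[very thick] (0,5)--(0,2.4)--(4.7,2.4)--(4.7,1.4)--(7.7,1.4)--(7.7,2.2);
\draw[->] (1.2,2.4)--(1.2,3.2);
\draw[->] (1.2,2.4)--(1.2,-0.5) node[right]{$C_v$};
\draw[->] (4.7,1.4)--(3.9,1.4);
\draw[->] (4.7,1.4)--(4.7,-0.5) node[right]{$B_u$};
\draw[->] (7.7,2.2)--(6.9,2.2);
\draw[->] (7.7,2.2)--(7.7,3.6);
\draw[->] (7.7,2.2)--(9.2,2.2);
\fill (1.2,2.4) circle (2pt) node[below left]{$v$};
\fill (4.7,1.4) circle (2pt) node[below right]{$u$};
\fill (7.7,2.2) circle (2pt) node[below right]{$u'$};
\node at (1.2,3.7) {$A_v$};
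\node at (3.3,1.4) {$A_u$};
\node at (6.3,2.2) {$A_{u'}$};
\node at (6.6,3.7) {$B_{u'}$};
\end{tikzpicture}
\caption{Starting $v$ in a ternary tree, where $H_v$ begins with $u,u'$. Shaded
subtrees are drawn completely. The roots of $C_v$ and $B_u$ are postponed.}
\label{fig:ternary}
\end{figure}

Let $\alpha=\log_3 5<1.465$, so that $3^\alpha=5$ and
$2^\alpha=2.76\ldots>\frac{11}{4}$. The analysis uses one inequality: if
$x,y\ge0$, $y\le\frac74$ and $x+y\le4$, then every node $v$ satisfies
\begin{equation}
\label{eq:convex}
x\,a_v^\alpha+y\,b_v^\alpha+c_v^\alpha+1\ \le\ n_v^\alpha .
\end{equation}
To see this, consider the convex function $xa^\alpha+yb^\alpha+c^\alpha$ on the
triangle given by $0\le a\le b\le c$ and $a+b+c=1$. At the corners $(0,0,1)$,
$(0,\frac12,\frac12)$ and $(\frac13,\frac13,\frac13)$ its values are $1$,
$(y+1)/2^\alpha$ and $(x+y+1)/5$. So it is at most 1 on the whole triangle. By
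scaling, the left side of~(\ref{eq:convex}) is at most
$(n_v-1)^\alpha+1\le n_v^\alpha$.

\begin{theorem}
\label{thm:ternary}
Every $n$-node tree of maximum degree 4 has a planar L-shaped drawing on every
set of at least $\lfloor 2n^{\log_3 5}\rfloor$ points.
\end{theorem}

\begin{proof}
We prove $f(T)\le 2n^\alpha$ for all $n$-node ternary trees $T$ by induction on
$n$, beginning with the empty tree. Start each node as in
Lemma~\ref{lem:ternary}, and let $w_v=n_v^\alpha$. By Lemma~\ref{lem:sweep} it
is enough to verify~(\ref{eq:budget}). The induction hypothesis applies to all
the subtrees in the formula for $m_v$, so the left side of~(\ref{eq:budget}) is
at most
\[
2a_v^\alpha+c_v^\alpha+1+\sum_{u\in H_v}\bigl(4a_u^\alpha+3b_u^\alpha+1\bigr).
\]
By~(\ref{eq:convex}) with $(x,y)=(\frac{16}{7},\frac{12}{7})$, the term for $u$
is at most $\frac74(n_u^\alpha-c_u^\alpha)$. These bounds telescope along $H_v$
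to $\frac74 b_v^\alpha$. Finally, (\ref{eq:convex}) with $(x,y)=(2,\frac74)$
gives $2a_v^\alpha+\frac74b_v^\alpha+c_v^\alpha+1\le n_v^\alpha=w_v$.
\end{proof}

\section{Conclusions}

Lemma~\ref{lem:sweep} reduces the task of drawing a tree to that of starting
one node, and a cheaper way of starting would feed directly into the bounds.
For degree 3 only a logarithmic gap remains. Are $O(n)$ points enough? For
degree 4 the polynomial loss comes from the subtrees that
Lemma~\ref{lem:ternary} has to draw completely. Can enough of them be postponed
to reach $n^{1+o(1)}$ points?

\end{document}
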